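\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
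\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gradient estimates without smallness conditions]{Weighted-$W^{1,p}$ and Lipschitz estimates for degenerate elliptic equations with arbitrary measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elliptic equations in divergence form whose symmetric coefficient matrix is comparable to an $A_2$ weight $\mu$ and is otherwise only measurable. Gradient estimates in $L^p(\mu)$ are known to fail for large $p$ unless a condition such as small mean oscillation is imposed. We show that the whole obstruction is carried by one function. There is a weight $\omega$, independent of $p$ and of the right-hand side, such that the Dirichlet problem is well posed in $W^{1,p}_0(\Omega,\omega^{2-p}\mu)$ for every $1<p<\infty$, with a weak $(1,1)$ estimate and a Lipschitz estimate at the endpoints. Neither smallness of the coefficients nor flatness of the boundary is assumed, and the constants are uniform over all such coefficients. The weight comes from a maximal inequality: the best constant in the Lipschitz estimate at a point, taken over all solutions and all scales, is as integrable as the gradient of a single solution. Consequences include pointwise bounds for the gradient of the Green function, and a moment bound for the Lipschitz constant of an arbitrary stationary random medium.
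\end{abstract}

\maketitle

\section{Introduction}

This paper is about gradient estimates for the Dirichlet problem
\begin{equation}\label{main}
\left\{\begin{array}{rcll}
\dv[\A(x)\nabla u]&=&\dv[\F]&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$. The matrix $\A$ is symmetric and measurable, and
\begin{equation}\label{ellip}
\Lambda\mu(x)|\xi|^2\le \A(x)\xi\cdot\xi\le\Lambda^{-1}\mu(x)|\xi|^2,\qquad \xi\in\R^n,\ \text{a.e. }x\in\R^n,
\end{equation}
where $0<\Lambda\le1$ and $\mu$ is a Muckenhoupt $A_2$ weight. Cao, Mengesha and Phan \cite{CMP} proved that
\begin{equation}\label{CMPest}
\|\nabla u\|_{L^p(\Omega,\mu)}\le C\|\F/\mu\|_{L^p(\Omega,\mu)}
\end{equation}
if $\A$ has small weighted mean oscillation and $\partial\Omega$ is sufficiently flat. They also gave an example showing that \eqref{CMPest} can fail for large $p$. Here we impose no condition on the oscillation of $\A$, and we only ask that $\Omega$ have exterior corkscrews. We construct one function $\omega$, with $\omega\ge1$ in $\Omega$ and $\omega\in L^q(\mu)$ for some $q>2$, such that
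\begin{equation}\label{newest}
\int_\Omega|\nabla u|^p\,\omega^{2-p}\,d\mu\le C_p\int_\Omega\Big|\frac{\F}{\mu}\Big|^p\omega^{2-p}\,d\mu\qquad\text{for all }1<p<\infty.
\end{equation}
Moreover, every local solution of the homogeneous equation satisfies a scale-invariant bound $|\nabla u|\le C\omega$. In other words, after a change of density the operator has the full Calder\'on--Zygmund theory of the Laplacian. The constants depend on $\A$ only through \eqref{ellip}. As far as we know, this is new even for $\mu=1$.

For measurable coefficients, the classical theory gives H\"older continuity and a small gain of integrability. Fabes, Kenig and Serapioni \cite{FKS} extended the De Giorgi--Nash--Moser theorem to $A_2$ weights. The estimate \eqref{CMPest} for $p$ near $2$ goes back to Meyers \cite{Meyers}, and to Stredulinsky \cite{Str} in the weighted case. Meyers also showed that the range of $p$ shrinks to $\{2\}$ as $\Lambda\to0$. Recent work concerns the size of this range. The solution of Iwaniec's conjecture in \cite{Aetal} bears on the sharp exponent for $\mu=1$, and Schikorra and Ulmer \cite{SU} showed that there is no uniform gain for $A_r$ weights with $r>2$.

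The known ways of reaching all $p$ restrict the coefficients. For $\mu=1$ one assumes vanishing or small mean oscillation \cite{DiF,CP,BW}, possibly in all directions but one \cite{DK}. For degenerate equations, the condition of \cite{CMP} was recast by Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} as smallness of $\log\A$ in BMO, with the optimal dependence on $p$; see \cite{BBDL} for global estimates. Shen \cite{Shen} characterized the $L^p$ estimate by a reverse H\"older inequality for gradients of solutions; see also \cite{CJKS}. A second route is homogenization. Lipschitz estimates at large scales hold for periodic coefficients by Avellaneda and Lin \cite{AL}, and for random ones by Armstrong and Smart \cite{AS} and by Gloria, Neukamm and Otto \cite{GNO}; see \cite{BFO} for degenerate coefficients.

We know of few results of this strength for general coefficients. If $n=2$, $\mu=1$ and $\det\A=1$, a quasiconformal map $\phi$ transforms the operator into the Laplacian \cite[Chapter 16]{AIM}, and in the whole plane \eqref{newest} follows with $\omega^2=\det\nabla\phi$. Owhadi and Zhang \cite{OZ} obtained regularity in harmonic coordinates under a Cordes-type condition on those coordinates. In higher dimensions there is no quasiconformal change of variables, and harmonic coordinates can degenerate. Delmotte and Deuschel \cite{DD} and Conlon, Giunti and Otto \cite{CGO} showed that derivatives of the Green function have the expected size after averaging, at each fixed scale. Our Theorem \ref{thm-lip} places the supremum over all scales inside the average. Its proof rests on the fact that \emph{every} coefficient field behaves like a homogenizing one at all but a small family of locations and scales (Proposition \ref{corona}).

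Section \ref{sec-main} contains the statements and some examples, and Section \ref{sec-prelim} collects known facts on weights. The Lipschitz estimate is proved in Section \ref{sec-lip}. In Section \ref{sec-global} we construct $\omega$ and prove \eqref{newest}. The corollaries are proved in the appendix.

\section{Statements of main results and Examples}\label{sec-main}

\subsection{Main results}
We identify a weight $w$ with the measure $w\,dx$, and write
\[
\avg{g}_U=\frac1{|U|}\int_Ug\,dx,\qquad \fint_Ug\,d\mu=\frac1{\mu(U)}\int_Ug\,d\mu,\qquad \|g\|_U=\Big(\fint_U|g|^2d\mu\Big)^{1/2}.
\]
For $1<p<\infty$ we put $p'=p/(p-1)$ and $[w]_{A_p}=\sup_B\avg{w}_B\avg{w^{1-p'}}_B^{p-1}$, the supremum being over all balls. For $w\in A_p$, the space $W^{1,p}(U,w)$ is defined by means of distributional derivatives, and $W^{1,p}_0(U,w)$ is the closure of $C_0^\infty(U)$ in it. Elements of the latter space are extended by zero. If $U$ is a ball or a cube, $\lambda U$ is its open concentric dilate. Throughout, $[\mu]_{A_2}\le M_0$ and \eqref{ellip} holds.

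\begin{definition}
Let $0<\theta<1$. An open set $\Omega\subset\R^n$ satisfies the \emph{exterior $\theta$-corkscrew condition} if $B_r(z)\setminus\Omega$ contains a ball of radius $\theta r$ for all $z\in\partial\Omega$ and $r>0$.
\end{definition}

Bounded Lipschitz domains and bounded Reifenberg flat domains satisfy this condition for some $\theta$, and so does $\Omega=\R^n$. We call $n,\Lambda,M_0,\theta$ \emph{the data}. Unless stated otherwise, $C$ depends only on the data.

\begin{definition}
Let $U$ be an open ball or cube. A \emph{solution in $U$} is a function $u\in W^{1,2}(U,\mu)$ with $\int\A\nabla u\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_0^\infty(U)$. We denote by $\cH(U)$ the space of those $u\in W^{1,2}(U,\mu)$ which satisfy this identity for $\varphi\in C_0^\infty(U\cap\Omega)$ and for which $\eta u\in W^{1,2}_0(\Omega,\mu)$ whenever $\eta\in C_0^\infty(U)$.
\end{definition}

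Thus $\cH(U)$ consists of the local solutions with zero Dirichlet data. If $U\subset\Omega$, it consists of all solutions in $U$.

\begin{definition}
For $x\in\R^n$ and $R>0$, the \emph{Lipschitz constant} $N_R(x)$ is the smallest $N\in[1,\infty]$ such that
\[
\|\nabla u\|_{B_\rho(x)}\le N\|\nabla u\|_{B_r(x)}\qquad\text{for all }0<\rho<r\le R\text{ and all }u\in\cH(B_r(x)).
\]
\end{definition}

The function $N_R$ is nondecreasing in $R$. It is lower semicontinuous in $x$, because a strict violation of the inequality persists when $x$ is moved slightly and $r$ is reduced. Letting $\rho\to0$ gives
\begin{equation}\label{pointwise}
|\nabla u(x)|\le N_r(x)\|\nabla u\|_{B_r(x)}
\end{equation}
whenever $u\in\cH(B_r(x))$ and $x$ is a $\mu$-Lebesgue point of $|\nabla u|^2$. We compare $N_R$ with the reverse H\"older inequality
\begin{equation}\label{RH}
\Big(\fint_B|\nabla u|^qd\mu\Big)^{1/q}\le H\|\nabla u\|_{2B}\qquad\text{for all balls $B$ and all }u\in\cH(2B).
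\end{equation}

\begin{theorem}\label{thm-lip}
Let $\Omega$ satisfy the exterior $\theta$-corkscrew condition. There are $q>2$ and $C$, depending only on the data, such that
\begin{equation}\label{Nq}
\Big(\fint_{B_R(z)}N_R^q\,d\mu\Big)^{1/q}\le C\qquad\text{for all }z\in\R^n,\ R>0.
\end{equation}
More precisely, for any given $q\in(2,\infty)$, the estimate \eqref{Nq} holds for some $C$ if and only if \eqref{RH} holds for some $H$. Each of the two constants is controlled by the other, $q$ and the data.
\end{theorem}

So no integrability is lost in passing from one solution at one scale to the supremum over all solutions and all scales. The global result is the following.

\begin{theorem}\label{thm-global}
Let $\Omega$ be bounded and satisfy the exterior $\theta$-corkscrew condition. There are $q>2$, depending only on the data, and a positive function $\omega$ on $\R^n$ with
\[
\omega\ge1\ \text{ in }\Omega,\qquad \int_{\R^n}\omega^q\,d\mu\le2^q\mu(\Omega),
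\]
such that the following statements hold for the weights $\nu=\omega^2\mu$ and $\mu_p=\omega^{2-p}\mu$.
\begin{itemize}
\item[\textup{(i)}] The measure $\nu$ is doubling, and $[\mu_p]_{A_p}\le C^p$ for every $1<p<\infty$.
\item[\textup{(ii)}] For every $1<p<\infty$ and every $\F$ with $\F/\mu\in L^p(\Omega,\mu_p)$, there is exactly one $u\in W^{1,p}_0(\Omega,\mu_p)$ which solves \eqref{main} in the sense of distributions. It satisfies \eqref{newest}, with $C_p$ depending only on $p$ and the data.
\item[\textup{(iii)}] For every ball $B$ and every $u\in\cH(2B)$,
\begin{equation}\label{lip}
|\nabla u(x)|\le C\omega(x)\Big(\frac1{\nu(B)}\int_{2B}|\nabla u|^2d\mu\Big)^{1/2}\qquad\text{for a.e. }x\in B.
\end{equation}
\item[\textup{(iv)}] If $\F/\mu\in L^2(\Omega,\mu)$ and $u\in W_0^{1,2}(\Omega,\mu)$ solves \eqref{main}, then
\begin{equation}\label{weak}
\nu(\{|\nabla u|>\lambda\omega\})\le\frac C\lambda\int_\Omega|\F|\,\omega\,dx\qquad\text{for all }\lambda>0.
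\end{equation}
\end{itemize}
\end{theorem}

We record some consequences in which $\omega$ does not appear.

\begin{corollary}\label{cor-det}
Let $\Omega$ be as in Theorem \ref{thm-global}, and put $N=N_{\diam\Omega}\in L^q(\Omega,\mu)$. Let $u\in W^{1,2}_0(\Omega,\mu)$ denote the solution of \eqref{main}, where $\F/\mu\in L^2(\Omega,\mu)$.
\begin{itemize}
\item[\textup{(i)}] For every $\epsilon\in(0,1)$ there is a set $E\subset\Omega$ with $\mu(\Omega\setminus E)\le\epsilon\mu(\Omega)$ such that, for all $2\le p<\infty$ and all $\F$,
\[
\|\nabla u\|_{L^p(E,\mu)}\le C_p\,\epsilon^{\frac1p-\frac12}\|\F/\mu\|_{L^p(\Omega,\mu)}.
\]
\item[\textup{(ii)}] For a.e. $x\in\Omega$ outside the support of $\F$,
\[
|\nabla u(x)|\le C\int_\Omega\frac{N(x)N(y)}{\mu(B_{|x-y|}(x))}\,|\F(y)|\,dy.
\]
\item[\textup{(iii)}] If $\mu=1$ and $n\ge3$, the Green function of $\Omega$ satisfies $|\nabla_xG(x,y)|\le CN(x)|x-y|^{1-n}$ for every $y\in\Omega$ and a.e. $x\in\Omega$.
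\end{itemize}
\end{corollary}

Gr\"uter and Widman \cite{GW} proved (iii) with a constant in place of $N$, for Dini continuous coefficients in domains with exterior balls.

\begin{corollary}\label{cor-random}
Let $\mu=1$ and $\Omega=\R^n$. Let $\A$ be a random coefficient field satisfying \eqref{ellip} whose law, a Borel measure for the $L^1_{\rm loc}$ topology, is invariant under translations. Then
\[
\mathbb E\Big[\sup_{R>0}N_R(0)^q\Big]\le C
\]
with $q>2$ and $C$ depending only on $n$ and $\Lambda$.
\end{corollary}

No ergodicity or mixing is assumed. By comparison, \cite{GNO} gives an almost surely finite minimal radius for ergodic laws, and moments of that radius under quantitative assumptions.

\begin{remark}\label{rem}
(i) Theorem \ref{thm-global} contains an interior estimate of the same form as the one in \cite{CMP}. If $2\le p<\infty$, $2B\subset\Omega$, and $u\in W^{1,2}(2B,\mu)$ solves $\dv[\A\nabla u]=\dv[\F]$ in $2B$, then
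\[
\|\nabla u\|_{L^p(B,\mu_p)}\le C_p\Big(\nu(B)^{\frac1p-\frac12}\|\nabla u\|_{L^2(2B,\mu)}+\|\F/\mu\|_{L^p(2B,\mu_p)}\Big).
\]
To see this, subtract from $u$ the solution of \eqref{main} with datum $\F\chi_{2B}$, and apply \eqref{lip} to the difference.

(ii) If $\Omega=\R^n$ and the smallness hypothesis of \cite{CMP} for an exponent $q>2$ holds on all balls, the interior theorem of that paper gives \eqref{RH}. Theorem \ref{thm-lip} improves this to \eqref{Nq} with the same $q$.

(iii) The proofs of the two theorems use neither the maximum principle nor H\"older continuity. They apply to systems whose coefficients form a symmetric operator on matrices $\xi$ satisfying \eqref{ellip}; in Section \ref{sec-lip} the functions $x_i$ are then replaced by the maps $x_ie_j$. Symmetry is used in an essential way, and we do not treat nonsymmetric coefficients.

(iv) The weight $\omega$ depends on $\A$ and $\Omega$. It is built from $N_R$ by an iteration, and we have no closed formula for it.
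\end{remark}

We now describe the method and its sources. As in \cite{AL,GNO}, solutions are approximated by linear combinations of harmonic coordinates, and the approximation comes from the oscillating test functions of Murat and Tartar \cite{MT}. Since harmonic coordinates may degenerate at small scales, we replace them by new ones whenever they start to do so. Each replacement uses up a definite part of a bounded energy. This energy is the subadditive quantity used in \cite{AS}, and the resulting decomposition is modelled on the corona decompositions of David and Semmes \cite{DS}. At the remaining scales we use the fact that local solutions are almost finite dimensional, as in Bebendorf and Hackbusch \cite{BH}. Finally, $\omega$ is produced by the iteration of Rubio de Francia \cite{RdF}, and \eqref{weak} by a Calder\'on--Zygmund decomposition whose cancellation is adapted to the operator, in the spirit of \cite{DMc}.

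\subsection{Counterexamples and examples}
In these examples $\Omega=\R^n$, or a large ball.

\smallskip\noindent
{\bf (i) The weight $\omega$ cannot be omitted.} Let $n\ge3$, $a=1/(n+1)$, $\mu=|x|^{2a+2}$ and $\A=\mu\I$. It is shown in \cite{CMP} that $u=x_1|x|^{-2a}$ is a solution. Since $|\nabla u|$ is comparable to $|x|^{-2a}$, any $\omega$ satisfying \eqref{lip} is at least $c|x|^{-2a}$ near the origin.

\smallskip\noindent
{\bf (ii) The exponent $q$ depends on the weight.} Let $0<a<1$, $\mu=|x_1|^a$ and $\A=\mu\I$. The function $u=x_1|x_1|^{-a}$ is a solution, and $\nabla u\in L^q_{\rm loc}(\mu)$ only for $q<1+1/a$. Hence no fixed $q>2$ works for all $A_2$ weights.

\smallskip\noindent
{\bf (iii) Mean oscillation does not detect the good scales.} Let $\mu=1$ and $\A(x)=\A_0(x/\epsilon)$, with $\A_0$ periodic and not constant. The mean oscillation of $\A$ is bounded below on all balls whose radius is large compared with $\epsilon$. As $\epsilon\to0$, comparison with the averaged matrix $\avg{\A}_B$ therefore fails at arbitrarily many scales, while the constants in our theorems stay bounded. For this reason the exceptional scales in Section \ref{sec-lip} are defined through solutions.

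\section{Preliminaries on weights and weighted norm inequalities}\label{sec-prelim}

The first lemma is standard. Parts (i) and (ii) follow from H\"older's inequality and the reverse H\"older inequalities for $\mu$ and $\mu^{-1}$ \cite[Chapter 7]{Gra}. Part (iii) is \cite[Theorem 1.5]{FKS} applied to $\mu\in A_s$, with $s$ close enough to $2$; the proof for cubes is the same as for balls.

\begin{lemma}\label{weights}
There are $C,\varrho,\beta>0$ and $s\in(1,2)$, depending only on $n$ and $M_0$, such that $[\mu]_{A_s}\le C$ and the following hold for every ball or cube $U$.
\begin{itemize}
\item[\textup{(i)}] $C^{-1}(|E|/|U|)^2\le\mu(E)/\mu(U)\le C(|E|/|U|)^\varrho$ for all measurable $E\subset U$.
\item[\textup{(ii)}] $\avg{|g|^{1+\beta}}_U^{1/(1+\beta)}\le C\|g\|_U$ and $\avg{|\mu g|^{1+\beta}}_U^{1/(1+\beta)}\le C\avg{\mu}_U\|g\|_U$.
\item[\textup{(iii)}] If $v\in W^{1,2}(U,\mu)$, and $c$ is either $\avg{v}_U$ or $\fint_Uv\,d\mu$, then
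\[
\|v-c\|_U\le C\diam(U)\Big(\fint_U|\nabla v|^sd\mu\Big)^{1/s}\le C\diam(U)\|\nabla v\|_U.
\]
\end{itemize}
\end{lemma}

For a doubling measure $\sigma$ on $\R^n$, let $\cM^\sigma$ be the uncentered maximal operator over open balls. It is of weak type $(1,1)$ and is bounded on $L^p(\sigma)$ for $p>1$. Also $\sigma(\R^n)=\infty$. The maximal operator $\cM$ of Lebesgue measure is bounded on $L^p(w)$ for $w\in A_p$.

We use the Whitney decomposition in the following form. An open set $E\ne\R^n$ is a disjoint union of cubes $W$ with $10\diam W\le\dist(W,\R^n\setminus E)\le C(n)\diam W$. If $B_W$ is the ball concentric with $W$ of radius $\diam W$, then the balls $2B_W$ lie in $E$ and have bounded overlap.

For a cube $P$ of side $\ell(P)$, let $\cD(P)$ be the family of its dyadic subcubes, including $P$. We measure how far a function $g$ is from a constant, in a weak sense, by
\[
\alpha(g,Q)=\sup\Big\{\frac1{|Q|}\Big|\int g\psi\,dx\Big|:\ \psi\in C_0^\infty(3Q),\ \int\psi\,dx=0,\ |\nabla\psi|\le\frac1{\ell(Q)}\Big\}.
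\]

\begin{lemma}\label{square}
If $[w]_{A_2}\le M_0$, then $\sum_{Q\in\cD(P)}\alpha(g,Q)^2w(Q)\le C(n,M_0)\int_{\R^n}|g|^2w\,dx$ for every cube $P$.
\end{lemma}

\begin{proof}
We may assume that $g$ is scalar. Let $Ag(y,t)$ be the supremum of $|g*\varphi_t(y)|$ over the $1$-Lipschitz functions $\varphi$ of integral zero supported in the closed unit ball, where $\varphi_t=t^{-n}\varphi(\cdot/t)$. The intrinsic square function of Wilson \cite{Wilson} is
\[
Sg(x)^2=\iint_{|x-y|<t}Ag(y,t)^2\,t^{-n-1}\,dy\,dt.
\]
It is bounded on $L^2(w)$ with norm at most $C(n)[w]_{A_2}$, by \cite[Theorem 1.1]{Lerner}. If $y\in Q$ and $4\sqrt n\,\ell(Q)\le t<8\sqrt n\,\ell(Q)$, then $\alpha(g,Q)\le C(n)Ag(y,t)$, and $|x-y|<t$ for all $x\in Q$. These sets of pairs $(y,t)$ are disjoint for distinct $Q\in\cD(P)$. Hence $\sum_Q\alpha(g,Q)^2\chi_Q\le C(n)(Sg)^2$, and we integrate against $w$.
\end{proof}

\section{Lipschitz regularity theory}\label{sec-lip}

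\subsection{Estimate setup}
In this section $\Omega$ satisfies the exterior $\theta$-corkscrew condition and may be unbounded. Testing with $\eta^2u$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\eta^2|\nabla u|^2d\mu\le C\int u^2|\nabla\eta|^2d\mu,\qquad \eta\in C_0^\infty(U).
\end{equation}
It holds for $u\in\cH(U)$, and also for every solution $u$ in $U$. We recall the usual proof of the Meyers estimate.

\begin{lemma}\label{meyers}
The inequality \eqref{RH} holds for some $q>2$ and $H$ depending only on the data.
\end{lemma}

\begin{proof}
Let $B$ have radius $r$ and let $u\in\cH(3B)$. We claim that
\[
\|\nabla u\|_B\le C\Big(\fint_{3B}|\nabla u|^sd\mu\Big)^{1/s}.
\]
If $2B\subset\Omega$, apply \eqref{cacc} to $u$ minus its mean, and then Lemma \ref{weights}(iii). If $2B\cap\Omega=\emptyset$, then $u=0$ in $2B$. Otherwise $2B$ meets $\partial\Omega$, and $u$ vanishes on a ball of radius $\theta r$ contained in $3B$. In this case Lemma \ref{weights}(iii) holds on $3B$ with $c=0$ and a constant depending on $\theta$, and we apply \eqref{cacc} to $u$. This proves the claim. Since $s<2$, Gehring's lemma for doubling measures \cite{Str,ZG} and a covering argument give \eqref{RH}.
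\end{proof}

\subsection{A common majorant at one scale}

\begin{lemma}\label{majorant}
Assume \eqref{RH} with some $q>2$. For every cube $Q$ there is a function $k_Q\ge0$ on $2Q$ such that $(\fint_{2Q}k_Q^q\,d\mu)^{1/q}\le CH$ and, for every $u\in\cH(3Q)$,
\[
|\nabla u|\le k_Q\|\nabla u\|_{3Q}\qquad\text{a.e. in }2Q.
\]
\end{lemma}

\begin{proof}
For $j\ge0$ divide $3Q$ into $3^n2^{jn}$ cubes of side $2^{-j}\ell(Q)$. Let $V_j$ be the space of $u\in\cH(3Q)$ whose $\mu$-mean on each of them is zero, and let $V_{-1}=\cH(3Q)$. These spaces decrease with $j$.

Take equally spaced concentric cubes $3Q=U_0\supset U_1\supset\dots\supset U_{n+1}=\frac52Q$. Choose $\eta_i$ equal to $1$ on $U_{i+1}$, supported in the cube halfway between $U_{i+1}$ and $U_i$, with $|\nabla\eta_i|\le C/\ell(Q)$. If $j\ge j_0(n)$, every small cube which meets the support of $\eta_i$ lies in $U_i$, up to a null set. For $u\in V_j$, the inequality \eqref{cacc} and the Poincar\'e inequality on the small cubes then give
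\[
\int_{U_{i+1}}|\nabla u|^2d\mu\le C4^{-j}\int_{U_i}|\nabla u|^2d\mu .
\]
We apply this for $i=0,\dots,n$. Next we cover $2Q$ by boundedly many balls $B$ of radius comparable to $\ell(Q)$ with $2B\subset\frac52Q$, and use \eqref{RH}. For $\bg=\nabla u$ with $u\in V_j$ we obtain
\begin{equation}\label{decay}
\Big(\fint_{2Q}|\bg|^qd\mu\Big)^{1/q}\le CH2^{-j(n+1)}\|\bg\|_{3Q}.
\end{equation}
For $-1\le j<j_0$ this follows from \eqref{RH} alone.

Let $X_j$ be the closure of $\{\nabla u:u\in V_j\}$ in the Hilbert norm $\|\cdot\|_{3Q}$. By Fatou's lemma \eqref{decay} holds on $X_j$. In particular, the elements of $\bigcap_jX_j$ vanish in $2Q$. The space $X_j\ominus X_{j+1}$ has dimension at most $C2^{jn}$. Let $\{\bg_{j,i}\}_i$ be an orthonormal basis of it, and put $k_Q=\sum_{j,i}|\bg_{j,i}|$. By \eqref{decay},
\[
\Big(\fint_{2Q}k_Q^q\,d\mu\Big)^{1/q}\le CH\sum_{j\ge-1}2^{jn}2^{-j(n+1)}\le CH.
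\]
In $2Q$, every $\bg\in X_{-1}$ is the sum of a series $\sum c_{j,i}\bg_{j,i}$ with $|c_{j,i}|\le\|\bg\|_{3Q}$. The lemma follows.
\end{proof}

\subsection{Gradient approximation estimates}
For $\Phi=(\Phi^1,\dots,\Phi^n)$, let $\nabla\Phi$ be the matrix with columns $\nabla\Phi^i$, so that $\nabla(\xi\cdot\Phi)=(\nabla\Phi)\xi$. Matrices are given the Hilbert--Schmidt norm.

\begin{lemma}\label{approx}
For every $K>0$ there are $\epsilon>0$, $m\in\mathbb N$ and $C_0$, depending only on $n,\Lambda,M_0,K$, with the following property. Let $Q$ be a cube, and let the components of $\Phi$ be solutions in $3Q$ such that
\begin{equation}\label{good}
\|\nabla\Phi\|_{3Q}\le K,\qquad |\avg{\nabla\Phi}_Q-\I|\le\frac12,\qquad \alpha(\nabla\Phi,Q)+\frac{\alpha(\A\nabla\Phi,Q)}{\avg{\mu}_Q}\le\epsilon.
\end{equation}
Then for every solution $u$ in $3Q$ and every $Q'\in\cD(Q)$ with $\ell(Q')=2^{-m}\ell(Q)$, there is $\xi\in\R^n$ such that
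\[
|\xi|\le C_0\|\nabla u\|_{3Q},\qquad \|\nabla(u-\xi\cdot\Phi)\|_{3Q'}\le\frac12\|\nabla u\|_{3Q}.
\]
\end{lemma}

\begin{proof}
In this proof constants depend on $n,\Lambda,M_0,K$, but not on $m$. By scaling we may assume that $Q$ is the unit cube, $\mu(Q)=1$ and $\|\nabla u\|_{3Q}=1$. Consider a sequence $\mu_k,\A_k,\Phi_k,u_k$ with these normalizations, satisfying \eqref{good} with $\epsilon_k\to0$. Norms of the $k$-th terms are taken with respect to $\mu_k$. We shall find $C_0$ and $C_1$ such that, for any $m\ge2$ and any $Q'$ as in the statement, there are a subsequence and a vector $\xi$ with
\begin{equation}\label{goal}
|\xi|\le C_0,\qquad \limsup_{k\to\infty}\|\nabla(u_k-\xi\cdot\Phi_k)\|_{3Q'}\le C_12^{-m}.
\end{equation}
Once $m$ is fixed with $C_12^{-m}<1/2$, the lemma follows by contradiction, since there are only finitely many cubes $Q'$.

\smallskip\noindent
{\bf Step 1: limits.} Subtract from $u_k$ and $\Phi_k$ their Lebesgue means on $3Q$. By Lemma \ref{weights}(ii), the gradients of these functions and their fluxes $\A_k\nabla u_k$ and $\A_k\nabla\Phi_k$ are bounded in $L^{1+\beta}(3Q)$. Along a subsequence the functions converge in $L^1(3Q)$, and the gradients and fluxes converge weakly in $L^{1+\beta}(3Q)$. Let $u$ be the limit of $u_k$ and $\boldsymbol\sigma$ the limit of $\A_k\nabla u_k$. Then $\dv\boldsymbol\sigma=0$.

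By \eqref{good}, the limits of $\nabla\Phi_k$ and $\A_k\nabla\Phi_k$ are constant matrices $\Xi$ and $\Sigma$, with $|\Xi-\I|\le1/2$ and $|\Sigma|\le C$. Put $\bar\A=\Sigma\,\Xi^{-1}$ and, for $\zeta\in\R^n$, put $\phi_k^\zeta=(\Xi^{-1}\zeta)\cdot\Phi_k$. Then
\[
\nabla\phi_k^\zeta\rightharpoonup\zeta,\qquad \A_k\nabla\phi_k^\zeta\rightharpoonup\bar\A\zeta,\qquad |\bar\A|\le C.
\]

\smallskip\noindent
{\bf Step 2: products.} Let $v_k$ and $w_k$ be fixed linear combinations of $u_k$ and the components of $\Phi_k$. Let $v$ be the limit of $v_k$, and $\bs$ the weak limit of $\A_k\nabla w_k$. Divide $3Q$ into cubes of side $h$, and let $E_h$ replace a function by its Lebesgue means on these cubes. By Lemma \ref{weights}(iii), $\int_{3Q}|v_k-E_hv_k|^2d\mu_k=O(h^2)$ uniformly in $k$. Also $E_hv_k\to E_hv$ uniformly as $k\to\infty$. Therefore
\begin{equation}\label{grid}
\limsup_{k\to\infty}\int_{3Q}|v_k-E_hv|^2d\mu_k=O(h^2).
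\end{equation}
For $\eta\in C_0^\infty(3Q)$, test the equation for $w_k$ with $\eta v_k$. Since $\int_{3Q}|\A_k\nabla w_k|^2\mu_k^{-1}dx$ is bounded, \eqref{grid} gives
\[
\int\eta\,\A_k\nabla w_k\cdot\nabla v_k\,dx=-\int v_k\,\A_k\nabla w_k\cdot\nabla\eta\,dx=-\int(E_hv)\,\bs\cdot\nabla\eta\,dx+O(h)+o(1)
\]
as $k\to\infty$. If $v$ is affine, or if $\bs$ is constant, we can let $h\to0$ and integrate by parts, using $\dv\bs=0$. In either case
\begin{equation}\label{divcurl}
\lim_{k\to\infty}\int\eta\,\A_k\nabla w_k\cdot\nabla v_k\,dx=\int\eta\,\bs\cdot\nabla v\,dx.
\end{equation}

\smallskip\noindent
{\bf Step 3: the limit equation.} Apply \eqref{divcurl} to the pair $u_k,\phi_k^\zeta$ in both orders. As $\A_k$ is symmetric, we get $\boldsymbol\sigma\cdot\zeta=\bar\A\zeta\cdot\nabla u$ a.e., for every $\zeta$. Hence $\dv[\bar\A^T\nabla u]=0$ in the sense of distributions. Next fix $\eta$ with $0\le\eta\le1$ and $\int\eta\,dx=1$. The $A_2$ condition gives $\int_{3Q}\mu_k^{-1}dx\le C$, and so
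\[
|\zeta|^2=\lim_{k}\Big|\int\eta\nabla\phi_k^\zeta\,dx\Big|^2\le C\lim_k\int\eta\,\A_k\nabla\phi_k^\zeta\cdot\nabla\phi_k^\zeta\,dx=C\,\bar\A\zeta\cdot\zeta.
\]
Thus $u$ solves a uniformly elliptic equation with constant coefficients, and $\|\nabla u\|_{L^1(3Q)}\le C$. It follows that $u$ is smooth in $3Q$ and that $|\nabla u|+|\nabla^2u|\le C$ in $2Q$.

\smallskip\noindent
{\bf Step 4: conclusion.} Let $z$ be the center of $Q'$, and note that $4Q'\subset2Q$. Put $\zeta=\nabla u(z)$, $\xi=\Xi^{-1}\zeta$ and $v_k=u_k-\xi\cdot\Phi_k$. Then $|\xi|\le C_0$. The limit $v$ of $v_k$ is smooth and $\nabla v(z)=0$, so $|v-v(z)|\le C4^{-m}$ in $4Q'$. Since $E_hv\to v$ uniformly in $4Q'$, and $\mu_k(4Q')$ is bounded below independently of $k$, \eqref{grid} shows that $\|v_k-v\|_{4Q'}\to0$. Applying \eqref{cacc} to $v_k-v(z)$, we find
\[
\limsup_k\|\nabla v_k\|_{3Q'}\le C2^m\limsup_k\|v_k-v(z)\|_{4Q'}\le C_12^{-m}.
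\]
This is \eqref{goal}.
\end{proof}

\subsection{Estimates for the exceptional cubes}
The next proposition is the main step of the paper.

\begin{proposition}\label{corona}
For every cube $P$ there is a family $\cS\subset\cD(P)$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\sum_{S\in\cS}\mu(S)\le C\mu(P)$.
\item[\textup{(ii)}] Let $Q'\subset Q$ belong to $\cD(P)$, and suppose that $\cS$ contains no cube $Q''$ with $Q'\subsetneq Q''\subset Q$. Then $\|\nabla u\|_{3Q'}\le C\|\nabla u\|_{3Q}$ for every $u\in\cH(3Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: harmonic coordinates.} For $v=(v^1,\dots,v^n)$ write $\cE_Q(v)=\sum_i\int_Q\A\nabla v^i\cdot\nabla v^i\,dx$. For $Q\in\cD(P)$, let $\Phi_Q$ be the vector of solutions in $Q$ such that $\psi_Q=x-\Phi_Q$ has components in $W^{1,2}_0(Q,\mu)$. The set $\Omega$ plays no role in this definition. Put $e(Q)=\cE_Q(\psi_Q)$. Solutions in $Q$ are orthogonal to $W^{1,2}_0(Q,\mu)$ with respect to the energy, and $\int_Q\nabla\psi_Q\,dx=0$. Hence
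\begin{equation}\label{basic}
\cE_Q(\Phi_Q)+e(Q)=\cE_Q(x)\le n\Lambda^{-1}\mu(Q),\qquad \avg{\nabla\Phi_Q}_Q=\I.
\end{equation}
If $Q\subset R$ are dyadic, then $\psi_R=\psi_Q+(\Phi_Q-\Phi_R)$ in $Q$, and this decomposition is orthogonal as well. For any family of disjoint cubes $Q_i\in\cD(R)$ we therefore have
\begin{equation}\label{pyth}
e(R)\ge\sum_i\cE_{Q_i}(\psi_R)=\sum_i\Big(e(Q_i)+\cE_{Q_i}(\Phi_R-\Phi_{Q_i})\Big).
\end{equation}

\smallskip\noindent
{\bf Step 2: stopping time.} Let $M_1=\sup\avg{\mu}_Q\avg{\mu^{-1}}_Q\le C(n)M_0$, the supremum being over cubes, and let $\kappa=\Lambda/(4M_1)$. The \emph{successors} of $R\in\cD(P)$ are the maximal cubes $Q\in\cD(R)$ for which
\[
\cE_Q(\Phi_R-\Phi_Q)>\kappa\mu(Q).
\]
They are disjoint and strictly smaller than $R$. Let $\cR_0=\{P\}$, let $\cR_{j+1}$ consist of the successors of the cubes in $\cR_j$, and let $\cR=\bigcup_j\cR_j$. By \eqref{pyth},
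\[
\kappa\sum_{R\in\cR_{j+1}}\mu(R)\le\sum_{R\in\cR_j}e(R)-\sum_{R\in\cR_{j+1}}e(R).
\]
We sum over $j$ and use \eqref{basic} to get
\begin{equation}\label{tops}
\sum_{R\in\cR}\mu(R)\le\mu(P)+\kappa^{-1}e(P)\le C\mu(P).
\end{equation}
For $Q\in\cD(P)$, let $\pi(Q)$ be the smallest cube of $\cR$ which contains $Q$. If $R=\pi(Q)$, then $\cE_Q(\Phi_R-\Phi_Q)\le\kappa\mu(Q)$, for otherwise $Q$ would lie in a successor of $R$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{nondeg}
\|\nabla\Phi_R\|_Q\le K,\qquad |\avg{\nabla\Phi_R}_Q-\I|\le\avg{|\nabla(\Phi_R-\Phi_Q)|}_Q\le(M_1\kappa/\Lambda)^{1/2}=\frac12,
\end{equation}
where $K^2=2\Lambda^{-1}(n\Lambda^{-1}+\kappa)$. Let $\epsilon,m,C_0$ be given by Lemma \ref{approx} for this $K$.

\smallskip\noindent
{\bf Step 3: definition of $\cS$.} We set $\cS=\cS_1\cup\cS_2\cup\cS_3$, where
\begin{itemize}
\item $Q\in\cS_1$ if $\overline{3Q}$ meets $\partial R$ for some $R\in\cR$ with $\ell(R)\ge\ell(Q)$;
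\item $Q\in\cS_2$ if $3Q$ meets $\partial\Omega$;
\item $Q\in\cS_3$ if $Q\notin\cS_1$ and the last inequality in \eqref{good} fails for $\Phi=\Phi_{\pi(Q)}$.
\end{itemize}
Note that $\cR\subset\cS_1$. If $Q\notin\cS_1$, then $3Q$ is contained in every cube of $\cR$ that meets it and has side at least $\ell(Q)$. In particular $3Q\subset\pi(Q)$, so the definition of $\cS_3$ makes sense. It also follows that each of the $3^n$ dyadic cubes $\tilde Q$ which make up $3Q$ has $\pi(\tilde Q)=\pi(Q)$. Applying \eqref{nondeg} to all of them, we conclude that
\begin{equation}\label{isgood}
\Phi=\Phi_{\pi(Q)}\text{ satisfies \eqref{good} for every }Q\in\cD(P)\setminus\cS.
\end{equation}

\smallskip\noindent
{\bf Step 4: proof of (i).} Fix $R\in\cR$ and $j\ge0$. The dyadic cubes $Q$ of side $2^{-j}\ell(R)$ for which $\overline{3Q}$ meets $\partial R$ are disjoint. Their union lies in $7R$ and has Lebesgue measure at most $C2^{-j}|R|$. By Lemma \ref{weights}(i), its $\mu$-measure is at most $C2^{-j\varrho}\mu(R)$. Summing over $j$ and $R$ and using \eqref{tops}, we get $\sum_{\cS_1}\mu(Q)\le C\mu(P)$.

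Let $Q\in\cS_2$ have side $\ell$, and let $z\in3Q\cap\partial\Omega$. There is a ball $B_{\theta\ell}(y)\subset B_\ell(z)\setminus\Omega$. Put $D_Q=B_{\theta\ell/2}(y)$. Then $D_Q\subset5Q$, and $\theta\ell/2\le\dist(x,\partial\Omega)\le\ell$ for $x\in D_Q$. Hence the balls $D_Q$ have bounded overlap and lie in $5P$. Since $\mu(Q)\le C\mu(D_Q)$, we get $\sum_{\cS_2}\mu(Q)\le C\mu(P)$.

Finally fix $R\in\cR$. We apply Lemma \ref{square} to $\chi_R\nabla\Phi_R$ with $w=\mu$, and to $\chi_R\A\nabla\Phi_R$ with $w=\mu^{-1}$. By \eqref{basic}, both right-hand sides are at most $C\mu(R)$. Moreover $\int_Q\mu^{-1}dx\ge\mu(Q)/\avg{\mu}_Q^2$ by the Cauchy--Schwarz inequality. Therefore
\[
\sum_{Q\in\cD(R),\ 3Q\subset R}\Big(\alpha(\nabla\Phi_R,Q)^2+\frac{\alpha(\A\nabla\Phi_R,Q)^2}{\avg{\mu}_Q^2}\Big)\mu(Q)\le C\mu(R).
\]
The cubes $Q\in\cS_3$ with $\pi(Q)=R$ thus have total measure at most $C\epsilon^{-2}\mu(R)$. Summing over $R$ by \eqref{tops} completes the proof of (i).

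\smallskip\noindent
{\bf Step 5: proof of (ii).} We may assume that $Q'\ne Q$, so that $Q\notin\cS$. Then either $3Q\cap\Omega=\emptyset$ and $u=0$, or $3Q\subset\Omega$ and $u$ is a solution in $3Q$. Consider the second case. No cube $Q''$ with $Q'\subsetneq Q''\subset Q$ belongs to $\cR$, so all of them have $\pi(Q'')=\pi(Q)$. By \eqref{isgood}, they all satisfy \eqref{good} with the \emph{same} map $\Phi=\Phi_{\pi(Q)}$.

Let $Q=Q_0\supset Q_1\supset\dots\supset Q_k$ be those of these cubes whose sides are $2^{-im}\ell(Q)$, $i=0,1,\dots$. Starting from $u_0=u$, Lemma \ref{approx} gives vectors $\xi_i$ and solutions $u_{i+1}=u_i-\xi_i\cdot\Phi$, for $0\le i<k$, with
\[
\|\nabla u_{i+1}\|_{3Q_{i+1}}\le2^{-i-1}\|\nabla u\|_{3Q},\qquad |\xi_i|\le C_02^{-i}\|\nabla u\|_{3Q}.
\]
Consequently
\[
\|\nabla u\|_{3Q_k}\le\|\nabla u_k\|_{3Q_k}+\|\nabla\Phi\|_{3Q_k}\sum_{i<k}|\xi_i|\le(1+2C_0K)\|\nabla u\|_{3Q}.
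\]
As $\ell(Q')\ge2^{-m}\ell(Q_k)$, the doubling property gives $\|\nabla u\|_{3Q'}\le C\|\nabla u\|_{3Q_k}$.
\end{proof}

\subsection{Proof of the Lipschitz estimates}

\begin{proof}[Proof of Theorem \ref{thm-lip}]
If \eqref{Nq} holds, then \eqref{RH} follows from \eqref{pointwise} and doubling. By Lemma \ref{meyers}, it remains to derive \eqref{Nq} from \eqref{RH}. Constants may now depend on $q$ and $H$.

Let $P$ be the cube with center $z$ and side $2R$, and let $\cS$ be given by Proposition \ref{corona}. Define
\[
\Gamma=\Big(1+\sum_{S\in\cS}\big[\cM^\mu(k_S^2\chi_{2S})\big]^{q/2}\Big)^{1/q}.
\]
Since $q>2$, the maximal theorem, Lemma \ref{majorant} and Proposition \ref{corona}(i) give
\begin{equation}\label{Gamma}
\int_P\Gamma^qd\mu\le\mu(P)+C\sum_{S\in\cS}\int_{2S}k_S^q\,d\mu\le C\mu(P).
\end{equation}
We claim that
\begin{equation}\label{dyadic}
\|\nabla u\|_{3Q'}\le C\Gamma(x)\|\nabla u\|_{3Q}\qquad\text{if }x\in Q'\subset Q,\quad Q',Q\in\cD(P),\quad u\in\cH(3Q).
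\end{equation}
If $\cS$ contains no cube $S$ with $Q'\subsetneq S\subset Q$, this is Proposition \ref{corona}(ii). Otherwise let $S$ be the largest such cube. Proposition \ref{corona}(ii) applies to the pair $S\subset Q$, and $3Q'\subset2S$. Hence Lemma \ref{majorant} gives
\[
\|\nabla u\|_{3Q'}\le\|k_S\|_{3Q'}\|\nabla u\|_{3S}\le C\big[\cM^\mu(k_S^2\chi_{2S})(x)\big]^{1/2}\|\nabla u\|_{3Q},
\]
which proves \eqref{dyadic}.

Now let $x\in B_R(z)$, $0<\rho<r\le R$ and $u\in\cH(B_r(x))$. Choose $Q\in\cD(P)$ containing $x$ with $\ell(Q)\le r/(2\sqrt n)<2\ell(Q)$. Then $3Q\subset B_r(x)$. If $\rho>\ell(Q)$, then $\|\nabla u\|_{B_\rho(x)}\le C\|\nabla u\|_{B_r(x)}$ by doubling. If $\rho\le\ell(Q)$, choose $Q'\in\cD(Q)$ containing $x$ with $\ell(Q')/2<\rho\le\ell(Q')$. Then $B_\rho(x)\subset3Q'$, and by \eqref{dyadic} and doubling,
\[
\|\nabla u\|_{B_\rho(x)}\le C\|\nabla u\|_{3Q'}\le C\Gamma(x)\|\nabla u\|_{3Q}\le C\Gamma(x)\|\nabla u\|_{B_r(x)}.
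\]
Thus $N_R\le C\Gamma$ in $B_R(z)$, and \eqref{Nq} follows from \eqref{Gamma}.
\end{proof}

\section{Global $W^{1,p}$-regularity theory}\label{sec-global}

From now on $\Omega$ is bounded. We fix $q>2$, depending only on the data, such that \eqref{Nq} holds and $[\mu]_{A_{q'}}\le C$. This is possible by Theorem \ref{thm-lip} and Lemma \ref{weights}.

\subsection{Construction of the weight}
Put
\[
\tilde N_r(x)=N_r(x)+\frac1{\mu(x)}\sup_{0<\rho\le r}\avg{\mu}_{B_\rho(x)}.
\]
The second term is included in order to obtain $\mu_p\in A_p$. On a ball $B$ of radius $r$ it is at most $\cM(\mu\chi_{2B})/\mu$. Since $\mu^{1-q}\in A_q$, we have $\int\cM(\mu\chi_{2B})^q\mu^{1-q}dx\le C\mu(2B)$. Together with \eqref{Nq}, this gives
\begin{equation}\label{Ntilde}
\int_B\tilde N_r^q\,d\mu\le C\mu(B)\qquad\text{for every ball $B$ of radius }r.
\end{equation}

\begin{lemma}\label{maxop}
The operator $\cN f(x)=\sup_{k\in\mathbb Z}\tilde N_{2^k}(x)\|f\|_{B_{2^k}(x)}$ satisfies $\|\cN f\|_{L^q(\R^n,\mu)}\le C_*\|f\|_{L^q(\R^n,\mu)}$, where $C_*$ depends only on the data.
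\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, the set $E_j=\{\cM^\mu(f^2)>4^j\}$ is open and has finite measure. Let $\mathcal W_j$ be its Whitney decomposition. If $2^j<\|f\|_{B_r(x)}\le2^{j+1}$, then $B_r(x)\subset E_j$. So $x$ lies in some $W\in\mathcal W_j$, and $r\le c_n\ell(W)$ for a dimensional constant $c_n\ge\sqrt n$. As $\tilde N_r$ is nondecreasing in $r$,
\[
(\cN f)^q\le\sum_j2^{(j+1)q}\sum_{W\in\mathcal W_j}\tilde N_{c_n\ell(W)}^q\,\chi_W.
\]
By \eqref{Ntilde} and doubling, the integral of the right-hand side is at most
\[
C\sum_j2^{jq}\mu(E_j)\le C\int\big[\cM^\mu(f^2)\big]^{q/2}d\mu\le C\int|f|^qd\mu.\qedhere
\]
\end{proof}

We define
\begin{equation}\label{omega}
\omega=\sum_{i=0}^\infty(2C_*)^{-i}\cN^i\chi_\Omega ,
\end{equation}
where $\cN^0$ is the identity. Then $\omega>0$ everywhere, $\omega\ge1$ in $\Omega$, and $\|\omega\|_{L^q(\mu)}\le2\mu(\Omega)^{1/q}$. The operator $\cN$ is countably subadditive, so $\cN\omega\le2C_*\omega$ a.e. Comparing an arbitrary radius with the next larger power of $2$, we get
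\begin{equation}\label{key}
\tilde N_r(x)\|\omega\|_{B_r(x)}\le C\omega(x)\qquad\text{for a.e. $x$ and all }r>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-global}, parts \textup{(i)} and \textup{(iii)}]
A ball $B$ of radius $r$ is contained in $B_{2r}(x)$ for every $x\in B$. Hence \eqref{key} gives
\begin{equation}\label{lower}
\|\omega\|_B\le C\omega(x),\qquad \|\omega\|_B\avg{\mu}_B\le C\omega(x)\mu(x)\qquad\text{for a.e. }x\in B.
\end{equation}
The first inequality, used for $2B$, shows that
\[
\nu(2B)=\mu(2B)\|\omega\|_{2B}^2\le C\mu(B)\operatorname*{ess\,inf}_B\omega^2\le C\nu(B).
\]
So $\nu$ is doubling. Next, $\mu_p=\nu\omega^{-p}$ and $\mu_p^{1-p'}=\nu(\omega\mu)^{-p'}$. By \eqref{lower} and the identity $\avg{\nu}_B=\|\omega\|_B^2\avg{\mu}_B$,
\[
\avg{\mu_p}_B\avg{\mu_p^{1-p'}}_B^{p-1}\le C^p\,\frac{\avg{\nu}_B}{\|\omega\|_B^p}\cdot\frac{\avg{\nu}_B^{p-1}}{\|\omega\|_B^p\avg{\mu}_B^p}=C^p.
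\]
This proves (i). If $u\in\cH(2B)$, then \eqref{pointwise} and \eqref{key} give, for a.e. $x\in B$,
\[
|\nabla u(x)|\le C\omega(x)\frac{\|\nabla u\|_{B_r(x)}}{\|\omega\|_{B_r(x)}}=C\omega(x)\Big(\frac1{\nu(B_r(x))}\int_{B_r(x)}|\nabla u|^2d\mu\Big)^{1/2}.
\]
Since $\nu$ is doubling, this implies (iii).
\end{proof}

\subsection{Level set estimates up to the boundary}
For a vector field $\bff\in L^2(\R^n,\mu)$, let $u\in W^{1,2}_0(\Omega,\mu)$ be the solution of \eqref{main} with $\F=\mu\bff$, given by the Lax--Milgram theorem. Put $T\bff=\nabla u$. The operator $T$ is bounded on $L^2(\R^n,\mu)$ with norm at most $\Lambda^{-1}$, and it is self-adjoint because $\A$ is symmetric. If $\bff=0$ in a ball $U$, then $u\in\cH(U)$.

\begin{proof}[Proof of Theorem \ref{thm-global}, part \textup{(iv)}]
Let $\bff\in L^2(\R^n,\mu)$, and suppose that $\bg=\bff/\omega$ belongs to $L^1(\nu)$. Fix $\lambda>0$ and let $E=\{\cM^\nu|\bg|>\lambda\}$. Then $\nu(E)\le C\lambda^{-1}\|\bg\|_{L^1(\nu)}$, and $|\bg|\le\lambda$ a.e. outside $E$. Let $W_i$ be the Whitney cubes of $E$, and put $B_i=B_{W_i}$ and $\bff_i=\bff\chi_{W_i}$. A fixed dilate of $B_i$ meets the complement of $E$, so $\int_{W_i}|\bg|\,d\nu\le C\lambda\nu(B_i)$. For $v\in\cH(2B_i)$, the estimate \eqref{lip} yields
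\[
\Big|\int\bff_i\cdot\nabla v\,d\mu\Big|\le\int_{W_i}|\bg|\,\frac{|\nabla v|}{\omega}\,d\nu\le C\lambda\,\nu(B_i)^{1/2}\|\nabla v\|_{L^2(2B_i,\mu)}.
\]
Let $\bh_i$ be the orthogonal projection of $\bff_i$ in $L^2(2B_i,\mu)$ onto the closure of $\{\nabla v:v\in\cH(2B_i)\}$, extended by zero. The last inequality says that
\[
\int|\bh_i|^2d\mu\le C\lambda^2\nu(B_i).
\]
We claim that $T(\bff_i-\bh_i)=0$ a.e. outside $2B_i$. Indeed, if $\bk\in L^2(\R^n,\mu)$ vanishes in $2B_i$, then $T\bk=\nabla v$ with $v\in\cH(2B_i)$. Therefore
\[
\int T(\bff_i-\bh_i)\cdot\bk\,d\mu=\int_{2B_i}(\bff_i-\bh_i)\cdot\nabla v\,d\mu=0.
\]

Put $\bh=\bff\chi_{\R^n\setminus E}+\sum_i\bh_i$. The balls $2B_i$ lie in $E$ and have bounded overlap. Hence the series converges in $L^2(\mu)$, and
\[
\int|\bh|^2d\mu\le\int_{\R^n\setminus E}|\bg|^2d\nu+C\lambda^2\nu(E)\le C\lambda\|\bg\|_{L^1(\nu)}.
\]
By the claim, $T\bff=T\bh$ a.e. outside $E$. Chebyshev's inequality now gives
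\begin{equation}\label{weak2}
\nu(\{|T\bff|>\lambda\omega\})\le\nu(E)+\lambda^{-2}\int|T\bh|^2d\mu\le C\lambda^{-1}\|\bg\|_{L^1(\nu)}.
\end{equation}
For $\bff=\chi_\Omega\F/\mu$ we have $\|\bg\|_{L^1(\nu)}=\int_\Omega|\F|\,\omega\,dx$, and \eqref{weak} follows.
\end{proof}

\subsection{Proof of the global $W^{1,p}$-regularity estimates}

\begin{proof}[Proof of Theorem \ref{thm-global}, part \textup{(ii)}]
{\bf The estimate.} The operator $\tilde T\bg=\omega^{-1}T(\omega\bg)$ is bounded and self-adjoint on $L^2(\nu)$. By \eqref{weak2}, it is of weak type $(1,1)$ with respect to $\nu$. The Marcinkiewicz theorem for $p<2$ and duality for $p>2$ give
\[
\|\tilde T\bg\|_{L^p(\nu)}\le C_p\|\bg\|_{L^p(\nu)},\qquad \bg\in L^2(\nu)\cap L^p(\nu),\quad 1<p<\infty.
\]
Since $\mu_p=\nu\omega^{-p}$, this is \eqref{newest} for the solution $u\in W^{1,2}_0(\Omega,\mu)$, when $\F/\mu\in L^2(\Omega,\mu)\cap L^p(\Omega,\mu_p)$.

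\smallskip\noindent
{\bf Existence.} We first show that such a solution lies in $W^{1,p}_0(\Omega,\mu_p)$. Let $d(x)=\dist(x,\partial\Omega)$. For $x\in\Omega$, the function $u\in W^{1,1}(\R^n)$ vanishes on a ball of radius $\theta d(x)$ contained in $B_{2d(x)}(x)$. Hence, for a.e. $x\in\Omega$,
\[
|u(x)|\le C\int_{B_{2d(x)}(x)}\frac{|\nabla u(y)|}{|x-y|^{n-1}}\,dy\le Cd(x)\,\cM|\nabla u|(x).
\]
As $\mu_p\in A_p$, we obtain $\|u/d\|_{L^p(\Omega,\mu_p)}\le C_p\|\nabla u\|_{L^p(\Omega,\mu_p)}$. It follows that $u\min\{1,(d/\delta-1)^+\}$ converges to $u$ in $W^{1,p}(\Omega,\mu_p)$ as $\delta\to0$. These functions have compact support in $\Omega$, and mollification converges in spaces with an $A_p$ weight. So $u\in W_0^{1,p}(\Omega,\mu_p)$.

For general $\bff=\F/\mu\in L^p(\Omega,\mu_p)$, the solutions corresponding to $\bff\chi_{\{|\bff|\le k\}}$ form a Cauchy sequence in $W^{1,p}_0(\Omega,\mu_p)$. H\"older's inequality for $\nu$ gives
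\begin{equation}\label{pairing}
\int_\Omega|\bg||\bh|\,d\mu\le\|\bg\|_{L^p(\Omega,\mu_p)}\|\bh\|_{L^{p'}(\Omega,\mu_{p'})}.
\end{equation}
Thus we can pass to the limit in the equation. The limit solves \eqref{main} and satisfies \eqref{newest}.

\smallskip\noindent
{\bf Uniqueness.} Let $u\in W^{1,p}_0(\Omega,\mu_p)$ solve \eqref{main} with $\F=0$. Given $\bh\in L^{p'}(\Omega,\mu_{p'})$, let $v\in W^{1,p'}_0(\Omega,\mu_{p'})$ be a solution with datum $\mu\bh$. By \eqref{pairing} and density, each of $u$ and $v$ is an admissible test function in the equation for the other. Therefore
\[
\int_\Omega\bh\cdot\nabla u\,d\mu=\int_\Omega\A\nabla v\cdot\nabla u\,dx=0.
\]
As $\bh$ is arbitrary, $\nabla u=0$, and hence $u=0$.
\end{proof}

\appendix
\section{Proofs of Corollaries \ref{cor-det} and \ref{cor-random}}

\begin{proof}[Proof of Corollary \ref{cor-det}]
(i) Let $E=\{x\in\Omega:\omega(x)\le2\epsilon^{-1/2}\}$. Then $\mu(\Omega\setminus E)\le\epsilon^{q/2}\mu(\Omega)\le\epsilon\mu(\Omega)$. For $p\ge2$ we have $\mu_p\le\mu$ in $\Omega$ and $\mu\le(2\epsilon^{-1/2})^{p-2}\mu_p$ in $E$. The assertion follows from \eqref{newest}.

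(ii) Let $x\in\Omega$ be a $\mu$-Lebesgue point of $|\nabla u|^2$ outside the support of $\F$. Write $\F/\mu$ as a finite sum of fields $\bff_j$ supported in the annuli $\{y\in\Omega:2r_j\le|y-x|<4r_j\}$, where $r_j=2^j\le\diam\Omega$. Let $\bk$ be supported in $B_{r_j}(x)$, with $\|\bk\|_{L^2(\mu)}=1$. Then $\bk$ vanishes in $B_{r_j}(y)$ for each $y$ in the $j$-th annulus. By \eqref{pointwise} and doubling, $|T\bk(y)|\le CN(y)\mu(B_{r_j}(x))^{-1/2}$ for a.e. such $y$. Since $T$ is self-adjoint, taking the supremum over $\bk$ gives
\[
\|T\bff_j\|_{B_{r_j}(x)}\le\frac C{\mu(B_{r_j}(x))}\int N|\bff_j|\,d\mu.
\]
As $\bff_j$ vanishes in $B_{r_j}(x)$, we have $\|T\bff_j\|_{B_\rho(x)}\le N(x)\|T\bff_j\|_{B_{r_j}(x)}$ for $\rho<r_j$. We sum over $j$ and let $\rho\to0$.

(iii) By \cite[Theorem 1.1]{GW}, $0\le G(x,y)\le C|x-y|^{2-n}$, and $G(\cdot,y)$ is a solution of finite energy away from $y$, with zero boundary values. With $r=|x-y|/4$ we thus have $G(\cdot,y)\in\cH(B_{2r}(x))$. The inequality \eqref{cacc} gives $\|\nabla G(\cdot,y)\|_{B_r(x)}\le Cr^{1-n}$, and \eqref{pointwise} finishes the proof.
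\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-random}]
We first check measurability. Suppose that $\A_k\to\A$ in $L^1_{\rm loc}$. Let $u$ be a solution for $\A$ in $B_r(0)$, and let $u_k$ be the solution for $\A_k$ with the same boundary values. Then $\|\nabla(u_k-u)\|_{L^2(B_r(0))}\le C\|(\A_k-\A)\nabla u\|_{L^2(B_r(0))}\to0$. Hence $N_R(0)$ is a lower semicontinuous function of $\A$. Since $N_R(x)$ is the value of this function at $\A(\cdot+x)$, it is jointly measurable in $(\A,x)$. By stationarity, Fubini's theorem and Theorem \ref{thm-lip},
\[
\mathbb E\big[N_R(0)^q\big]=\mathbb E\Big[\frac1{|B_R(0)|}\int_{B_R(0)}N_R^q\,dx\Big]\le C.
\]
The result follows by monotone convergence as $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aetal} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

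\bibitem{AS} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 423--481.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BBDL} A. Kh. Balci, S.-S. Byun, L. Diening and H.-S. Lee, \emph{Global maximal regularity for equations with degenerate weights}, J. Math. Pures Appl. 177 (2023), 484--530.

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, \emph{Elliptic equations with degenerate weights}, SIAM J. Math. Anal. 54 (2022), 2373--2412.

\bibitem{BH} M. Bebendorf and W. Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math. 95 (2003), 1--28.

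\bibitem{BFO} P. Bella, B. Fehrman and F. Otto, \emph{A Liouville theorem for elliptic systems with degenerate ergodic coefficients}, Ann. Appl. Probab. 28 (2018), 1379--1422.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. 57 (2004), 1283--1310.

\bibitem{CP} L. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CMP} D. Cao, T. Mengesha and T. Phan, \emph{Weighted-$W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations}, Indiana Univ. Math. J. 67 (2018), 2225--2277.

\bibitem{CGO} J. Conlon, A. Giunti and F. Otto, \emph{Green's function for elliptic systems: existence and Delmotte--Deuschel bounds}, Calc. Var. Partial Differential Equations 56 (2017), Paper 163.

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora, \emph{Gradient estimates for heat kernels and harmonic functions}, J. Funct. Anal. 278 (2020), 108398.

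\bibitem{DS} G. David and S. Semmes, \emph{Analysis of and on Uniformly Rectifiable Sets}, American Mathematical Society, 1993.

\bibitem{DD} T. Delmotte and J.-D. Deuschel, \emph{On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model}, Probab. Theory Related Fields 133 (2005), 358--390.

\bibitem{DiF} G. Di Fazio, \emph{$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients}, Boll. Un. Mat. Ital. A 10 (1996), 409--420.

\bibitem{DK} H. Dong and D. Kim, \emph{Elliptic equations in divergence form with partially BMO coefficients}, Arch. Ration. Mech. Anal. 196 (2010), 25--70.

\bibitem{DMc} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

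\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, \emph{A regularity theory for random elliptic operators}, Milan J. Math. 88 (2020), 99--170.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, third edition, Springer, 2014.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{Lerner} A. Lerner, \emph{Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals}, Adv. Math. 226 (2011), 3912--3926.

\bibitem{Meyers} N. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

\bibitem{OZ} H. Owhadi and L. Zhang, \emph{Metric-based upscaling}, Comm. Pure Appl. Math. 60 (2007), 675--723.

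\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{SU} A. Schikorra and M. Ulmer, \emph{Failure of Calder\'on--Zygmund estimates for degenerate elliptic PDEs with $A_p$-weights when $p>2$}, arXiv:2605.15414.

\bibitem{Shen} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{Str} E. Stredulinsky, \emph{Higher integrability from reverse H\"older inequalities}, Indiana Univ. Math. J. 29 (1980), 407--413.

\bibitem{Wilson} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. 23 (2007), 771--791.

\bibitem{ZG} A. Zatorska-Goldstein, \emph{Very weak solutions of nonlinear subelliptic equations}, Ann. Acad. Sci. Fenn. Math. 30 (2005), 407--436.

\end{thebibliography}

\end{document}
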